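\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\fl}{\mathrm{fl}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{convention}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\title[Orbit lengths of Yang--Baxter automata]{Disproof of the Gombor--Pozsgay Orbit Conjecture for Yang--Baxter Automata}
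\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite involutive solution to the Yang--Baxter equation defines a superintegrable block cellular automaton. Gombor and Pozsgay conjectured that the orbit lengths of these automata grow at most polynomially with the volume. In this article, we disprove the conjecture and determine for which classes of symmetric group representations it holds. These classes are indexed by partitions. Orbit lengths are at most quadratic for hooks, while every other partition admits a counterexample. We also construct a reflection-symmetric solution whose longest orbits have exponential length, and for which almost all orbits have at least stretched exponential length.
\end{abstract}

\maketitle

\section{Introduction}

The Yang--Baxter equation, which goes back to Yang \cite{Yang} and Baxter \cite{Baxter}, is the standard source of commuting transfer matrices, and thereby of conservation laws, in one-dimensional lattice models. Its set-theoretic version was put forward by Drinfeld \cite{Drinfeld}. It asks for a set $X$ and a map $r: X^2 \to X^2$ such that
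\begin{equation} \label{eq:ybe}
 r_1r_2r_1 = r_2r_1r_2 \tag{YBE}
\end{equation}
on $X^3$, where $r_i$ applies $r$ to the coordinates $i$ and $i+1$. Write $r(x,y) = (\lambda_x(y),\rho_y(x))$. The pair $(X,r)$ is \emph{involutive} if $r^2 = \id$, and \emph{nondegenerate} if all $\lambda_x$ and $\rho_y$ are bijective. The algebraic theory of the nondegenerate involutive case began with \cite{GIVdB,ESS}, and the study of such maps as integrable dynamical systems was promoted by Veselov \cite{Veselov}.

\begin{convention}
A \emph{solution} is a finite, nonempty, involutive pair $(X,r)$ satisfying \eqref{eq:ybe}. It may be degenerate. The letter $L = 2n \geq 4$ always denotes an even integer.
\end{convention}

Gombor and Pozsgay \cite{GP} use solutions as update rules of cellular automata. We recall their setting.

\begin{defn}
A \emph{gate} on a finite set $Y$ is a bijection $U: Y^2 \to Y^2$. For a \emph{site} $i \in \Z/L$, let $U_i$ be the permutation of $Y^{\Z/L}$ that applies $U$ to the sites $i$ and $i+1$. The \emph{block cellular automaton} of $U$ in volume $L$ is
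\[
 F_U = (U_2U_4\cdots U_L)\,(U_1U_3\cdots U_{L-1}).
\]
The two brackets are its \emph{layers}. The greatest length of an orbit of $F_U$ is denoted by $T_U(L)$. If $(X,r)$ is a solution, then $F_r$ is called a \emph{Yang--Baxter automaton}.
\end{defn}

It is shown in \cite{GP} that Yang--Baxter automata are superintegrable: they have exponentially many local conserved charges. For nondegenerate solutions, the orbit lengths are at most linear in $L$. The degenerate models on at most four letters that are examined in \cite{GP} can have longer orbits, but the growth observed there is always polynomial. This led Gombor and Pozsgay to the following conjecture.

\begin{conjecture} \label{conj}
For each solution $(X,r)$, the function $T_r(L)$ is bounded by a polynomial in $L$.
\end{conjecture}

The purpose of this article is to refute Conjecture~\ref{conj} and to find out how much of it is true. A solution defines a representation of $\Sym_k$ on $\C[X^k]$ for every $k$. By the work of Lechner, Pennig and Wood \cite{LPW}, these representations are classified by a partition of $|X|$, which we call the \emph{type} of the solution. Recall that a \emph{hook} is a partition with at most one part greater than $1$. We prove the following.
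\begin{enumerate}
 \item Conjecture~\ref{conj} holds for all solutions of a given type if and only if this type is a hook, and then $T_r(L) = O(L^2)$ (Theorem~\ref{thm:classification}). In particular, the smallest counterexamples have four letters.
 \item There is a solution with $T_r(L) \geq 2^L$ for all $L$, for which almost every configuration lies on an orbit of length at least $2^{L^{1/10}}$ (Theorem~\ref{thm:exponential}).
\end{enumerate}
The solution in (2) is \emph{reflection-symmetric}, meaning that it commutes with the flip $\fl(x,y) = (y,x)$. Thus this physically natural assumption does not rescue the conjecture.

The upper bound uses the action of the extended affine symmetric group, together with the cabling of frozen words known from the nondegenerate theory \cite{Dehornoy,LRV}. The lower bounds use solutions built from a bijection $A \times B \to B \times A$. Such bijections are the single-vertex $2$-graphs of Kumjian and Pask \cite{KP}, and the connection between higher-rank graphs and the Yang--Baxter equation is due to D.~Yang \cite{DYang}. We note that very long recurrence times are known for the periodic box--ball system \cite{MT}. Its time evolution uses a carrier of unbounded capacity and is not of the form $F_r$.

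The article is organized as follows.

In Section~\ref{sec:prelim}, we collect facts on symmetric group actions and give a combinatorial description of the type. In Section~\ref{sec:affine}, we express a power of $F_r$ by commuting translations. In Section~\ref{sec:hook}, we bound the orders of these translations for solutions of hook type (Theorem~\ref{thm:hook}).

In Section~\ref{sec:doubling}, we embed an arbitrary block cellular automaton into a Yang--Baxter automaton, and show that it also governs the orbits of configurations outside the embedded copy (Proposition~\ref{pro:drift}).

Finally, Section~\ref{sec:main} contains the counterexamples and the classification.

\section{Preliminaries} \label{sec:prelim}

Throughout this section, $(X,r)$ is a solution. Its \emph{mirror image} $(X,\fl \circ r \circ \fl)$ is again a solution, so each statement has a left--right dual.

\subsection{Symmetric group actions}

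The group $\Sym_k$ acts on $X^k$, with the transposition $s_i = (i\ \,i+1)$ acting as $r_i$. A word in $X^k$ is \emph{frozen} if it is fixed by $\Sym_k$, that is, if $r$ fixes each pair of adjacent letters.

Let $c \in \Sym_{j+k}$ move the first $j$ positions behind the last $k$, preserving the order within both groups. For $u \in X^j$ and $w \in X^k$, write
\[
 c(u,w) = (\Lambda_u(w),u') \in X^k \times X^j .
\]
Moving the letters of $u$ one at a time gives $\Lambda_u = \Lambda_{u_1}\cdots\Lambda_{u_j}$, and $\Lambda_x = \lambda_x$ on single letters. The relations $cs_i = s_{i+k}c$ for $i<j$ give the following.

\begin{lem} \label{lem:crossing}
The map $\Lambda_u$ depends only on the $\Sym_j$-orbit of $u$. If $u$ is frozen, then so is $u'$.
\end{lem}

We need one result from the nondegenerate theory.

\begin{thm}[{\cite[Section 1]{ESS}}] \label{thm:ess}
If $(X,r)$ is nondegenerate, then the above action of $\Sym_k$ on $X^k$ is isomorphic to the action that permutes coordinates.
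\end{thm}

\subsection{The type of a solution}

The following is a set-theoretic form of the results of \cite{LPW} on partial traces of involutive $R$-matrices. We include proofs, since we need the statements at the level of letters.

\begin{lem} \label{lem:frozen}
If $\lambda_x(y) = x$ or $\rho_y(x) = y$, then $(x,y)$ is frozen. Each letter is the first letter of some frozen pair.
\end{lem}

\begin{proof}
Let $Z$ be the set of those $y$ for which $\lambda_y(z) = y$ for some $z$. For such $y,z$ and any $x \in X$, put $(u,v) = r(x,y)$. By Lemma~\ref{lem:crossing}, $\lambda_u\lambda_v(z) = \lambda_x\lambda_y(z) = u$, so $u \in Z$. As $X$ is finite, $r(X \times Z) = Z \times X$. Hence $r$ preserves $Z' \times Z'$, where $Z' = X \setminus Z$.

Each nontrivial element of $\Sym_k$ is conjugate to a product $gs_1$ with $g \in \langle s_2,\dots,s_{k-1}\rangle$. This product changes the first letter of every word in $(Z')^k$, so $\Sym_k$ acts freely on $(Z')^k$. Since $|Z'|^k < k!$ for large $k$, the set $Z'$ is empty.

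Now let $r(x,y) = (x',y)$. As $y \in Z$, there are $z,z'$ with $r(y,z) = (y,z')$. The two sides of \eqref{eq:ybe} send $(x,y,z)$ to $(x,y,z')$ and $(x',y,z)$, so $x = x'$. The case $\lambda_x(y) = x$ is dual, and the last assertion now follows from $Z = X$.
\end{proof}

Define the \emph{weight} of a letter as $d(x) = |\{ y : (x,y) \text{ is frozen}\}| \geq 1$. The averaging of transpositions in the next proof comes from the operator-algebraic treatment of characters of $\Sym_\infty$ in \cite{GK,LPW}.

\begin{pro} \label{pro:weights}
Each $x \in X$ is the second letter of exactly $d(x)$ frozen pairs. If $r(x,y) = (u,v)$, then $d(v) = d(x)$ and $d(u) = d(y)$.
\end{pro}

\begin{proof}
Let $d'(x)$ count the frozen pairs with second letter $x$. Let $\Sym_k$ act on $\C[X]^{\otimes k}$, let $\tr$ be the normalized trace, and put $\|M\|^2 = \tr(M^*M)$. By Lemma~\ref{lem:frozen}, the normalized partial traces of $s_1$ over the second and the first factor are the diagonal matrices $p = \mathrm{diag}(d)/|X|$ and $p' = \mathrm{diag}(d')/|X|$. In particular, every $3$-cycle has trace $\tr(s_1s_2) = \tr(pp')$.

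Write $p_i$ for $p$ acting on the $i$-th factor. Each transposition $(1\ j)$ is conjugate to $s_1$ by an element of $\langle s_2,s_3,\dots\rangle$, and such an element commutes with $p_1$. Hence $\tr((1\ j)p_1) = \tr(p^2)$. For $a_m = \frac1m\sum_{j=3}^{m+2}(1\ j)$, this gives
\[
 0 \leq \|a_m - p_1\|^2 = \frac1m + \Bigl(1-\frac1m\Bigr)\tr(pp') - \tr(p^2).
\]
Thus $\tr(pp') \geq \tr(p^2)$, and dually $\tr(pp') \geq \tr(p'^2)$. It follows that $\|p-p'\|^2 \leq 0$, so $d = d'$ and $\|a_m - p_1\| \to 0$.

The same calculation, applied to $s_1a_ms_1 = \frac1m\sum_{j=3}^{m+2}(2\ j)$, gives $\|s_1a_ms_1 - p_2\| \to 0$. Therefore $s_1p_1s_1 = p_2$, which proves the second assertion.
\end{proof}

In particular, the sets $X_k = \{x : d(x) = k\}$ satisfy $r(X_k \times X_l) = X_l \times X_k$, and both letters of a frozen pair have the same weight.

\begin{lem}
For each $k$, the number $t = |X_k|/k$ is an integer.
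\end{lem}

\begin{proof}
By Lemma~\ref{lem:frozen} and induction, the cycle $s_{j-1}\cdots s_1$ fixes only the frozen words in $X_k^j$. There are $tk^j$ of these. Hence an element $g \in \Sym_j$ with $c(g)$ cycles fixes $k^jt^{c(g)}$ words. The sign representation therefore occurs in $\C[X_k^j]$ with multiplicity
\[
 \frac{k^j}{j!}\sum_{g \in \Sym_j} \sgn(g)\,t^{c(g)} = k^j\binom{t}{j}.
\]
This is nonnegative for all $j$ only if $t$ is an integer.
\end{proof}

\begin{defn}
The \emph{type} of $(X,r)$ is the partition of $|X|$ that has $|X_k|/k$ parts equal to $k$, for each $k$.
\end{defn}

By the same count, a $j$-cycle fixes as many words in $X^j$ as the $j$-th power sum of the parts. So two solutions have the same type if and only if their representations of all symmetric groups are equivalent.

\section{The extended affine symmetric group of a Yang--Baxter automaton} \label{sec:affine}

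Let $W$ be the group of bijections $g: \Z \to \Z$ with $g(i+L) = g(i)+L$. It is generated by the periodic transpositions $s_i$ ($i \in \Z/L$) and the shift $\pi: i \mapsto i+1$. Defining relations are the Coxeter relations of type $\tilde A_{L-1}$ (see \cite[Section 8.3]{BB}) together with $\pi s_i\pi^{-1} = s_{i+1}$.

Hence, for each solution $(X,r)$, the group $W$ acts on $X^{\Z/L}$, with $s_i$ acting as $r_i$ and $(\pi x)_{i+1} = x_i$. The element $\pi^L$ acts trivially. By Proposition~\ref{pro:weights},
\begin{equation} \label{eq:transport}
 d\bigl((gx)_{g(i)}\bigr) = d(x_i) \qquad (g \in W).
\end{equation}

The \emph{translation} $t_i \in W$ adds $L$ to the integers congruent to $i$ modulo $L$ and fixes all others. The translations act as the transfer maps of \cite{Veselov}. They commute with each other, and
\begin{equation} \label{eq:translations}
 gt_ig^{-1} = t_{g(i)}, \qquad t_1t_2\cdots t_L = \pi^L, \qquad t_1 = \pi s_{L-1}\cdots s_1 .
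\end{equation}
The last formula shows that for $x \in X$ and $w \in X^{L-1}$,
\begin{equation} \label{eq:t1}
 t_1(x,w) = (x',\Lambda_x(w)) \quad\text{with } d(x') = d(x).
\end{equation}

\begin{lem} \label{lem:floquet}
On $X^{\Z/L}$, we have $F_r^{\,n} = \prod_{i \text{ odd}} t_i \prod_{i \text{ even}} t_i^{-1}$.
\end{lem}

\begin{proof}
The element $(s_2s_4\cdots s_L)(s_1s_3\cdots s_{L-1})$ of $W$ adds $2$ to each odd integer and subtracts $2$ from each even integer.
\end{proof}

\section{Solutions of hook type} \label{sec:hook}

Let $(X,r)$ be a solution and put $B = X_1$. By Proposition~\ref{pro:weights}, there is a unique permutation $D$ of $B$ such that $(b,Db)$ is frozen for all $b \in B$. We first show that letters of weight $1$ behave as they do in a nondegenerate solution.

\begin{lem} \label{lem:nondeg}
For $b \in B$, the maps $\lambda_b$ and $\rho_b$ are permutations of $X$. In particular, $r$ restricts to a nondegenerate solution on $B$ if $B \neq \emptyset$.
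\end{lem}

\begin{proof}
Let $r(b,x) = (x',b')$. Moving the frozen pair $(D^{-1}b,b)$ past $x$ produces the pair $(\rho_{x'}(D^{-1}b),b')$, which is frozen by Lemma~\ref{lem:crossing}. So $b'$ is determined by $b$ and $x'$. The same then holds for $x$, because $r(x',b') = (b,x)$. Thus $\lambda_b$ is injective. The statement on $\rho_b$ is dual.
\end{proof}

By induction on $k$, each $\Lambda_b$ with $b \in B$ is a permutation of $X^k$. Let $G_k$ be the group generated by these permutations. The next proposition extends the argument behind the Dehornoy class \cite{Dehornoy,LRV} to the action on a possibly degenerate solution.

\begin{pro} \label{pro:cabling}
The order of $G_k$ is bounded independently of $k$.
\end{pro}

\begin{proof}
We may assume that $B \neq \emptyset$. Let $o$ be the order of $D$ and put $e = o\cdot|X|!$. A frozen word $f \in B^e$ has the form $(b,Db,\dots,D^{e-1}b)$, so it consists of $|X|!$ copies of one word of length $o$. Hence $\Lambda_f$ is the identity on $X$. After crossing a letter, $f$ becomes another frozen word in $B^e$. By induction, $\Lambda_f$ is the identity on $X^k$ for all $k$.

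As $G_k$ is finite, each of its elements is $\Lambda_u$ for some word $u \in B^j$. Suppose that $j > (e-1)|B|$. For the action permuting coordinates, each orbit in $B^j$ contains a word whose first $e$ letters are equal. By Theorem~\ref{thm:ess}, the orbit of $u$ therefore contains a word fixed by $s_1,\dots,s_{e-1}$. This word has the form $(f,v)$ with $f \in B^e$ frozen, and $\Lambda_u = \Lambda_f\Lambda_v = \Lambda_v$. So words of length at most $(e-1)|B|$ suffice to represent all of $G_k$.
\end{proof}

\begin{thm} \label{thm:hook}
Let $(X,r)$ be a solution of hook type. There is an integer $c \geq 1$, independent of $L$, with the following property. If $x \in X^{\Z/L}$ has exactly $m$ letters of weight greater than $1$, then its orbit length under $F_r$ divides $cn\max(m,1)$. In particular, $T_r(L) = O(L^2)$.
\end{thm}

\begin{proof}
Put $A = X \setminus B$. As the type is a hook, either $A$ is empty or $A = X_k$ with $|A| = k$. In both cases, $r$ is the identity on $A^2$.

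Let $I$ be the set of sites at which $x$ has a letter from $A$. Let $\Omega$ be the set of all configurations whose letters from $A$ lie exactly at these sites. By \eqref{eq:transport}, all translations preserve $\Omega$.

By \eqref{eq:t1}, the $t_1$-orbit of $(b,w) \in B \times X^{L-1}$ is contained in $B \times G_{L-1}w$. Proposition~\ref{pro:cabling} bounds its length independently of $L$. Conjugating by powers of $\pi$, we obtain an integer $c$, independent of $L$, such that $t_j^c$ is trivial on $\Omega$ for all $j \notin I$.

Now let $i,i' \in I$ be distinct, and choose $g \in W$ with $g(i) \equiv 1$ and $g(i') \equiv 2$ modulo $L$. Then $s_1$ is trivial on $g\Omega$, and $t_1$ preserves $g\Omega$. Hence $t_2 = s_1t_1s_1$ agrees with $t_1$ on $g\Omega$, that is, $t_i$ and $t_{i'}$ agree on $\Omega$. By \eqref{eq:translations},
\[
 t_i^{\,m}\prod_{j \notin I}t_j = \id \quad\text{on } \Omega \qquad (i \in I).
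\]
So the order of every translation on $\Omega$ divides $c\max(m,1)$, and Lemma~\ref{lem:floquet} finishes the proof.
\end{proof}

\begin{rem}
The exponent $2$ is optimal. Let $X = \{0,1,b\}$, and let $r$ be the identity on $\{0,1\}^2$ and the flip elsewhere. This solution has type $(2,1)$. In the configuration $(b,1,0,\dots,0)$, the letter $b$ first returns after $n$ steps, having rotated the other $L-1$ letters by one place. So the orbit has length $n(L-1)$.
\end{rem}

\section{Doubling a block cellular automaton} \label{sec:doubling}

The following construction is the rank-two case of the correspondence in \cite{DYang}.

\begin{lem} \label{lem:twoblock}
Let $A,B$ be disjoint finite sets and let $\theta: A \times B \to B \times A$ be any bijection. On $X = A \cup B$, let $r$ be $\theta$ on $A \times B$, $\theta^{-1}$ on $B \times A$, and the identity on $A^2$ and $B^2$. Then $(X,r)$ is a solution.
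\end{lem}

\begin{proof}
Clearly $r^2 = \id$. On $A \times A \times B$, both sides of \eqref{eq:ybe} equal $r_1r_2$, because $r_1$ is trivial on this set and $r_2$ is trivial on $B \times A \times A$. The fixed set of $(r_1r_2)^3$ is invariant under $r_1$ and $r_2$, so it contains all words with exactly two letters from $A$. The same argument applies with $A$ and $B$ exchanged, and the remaining words are frozen.
\end{proof}

\begin{defn}
Let $U$ be a gate on $Y$. Its \emph{double} is the solution of Lemma~\ref{lem:twoblock} with $A = Y \times \{1\}$, $B = Y \times \{2\}$ and
\[
 \theta\bigl((y,1),(z,2)\bigr) = \bigl((y',2),(z',1)\bigr), \quad\text{where } (y',z') = U(y,z).
\]
We call $y$ the \emph{label} and $i$ the \emph{colour} of the letter $(y,i)$. A configuration is \emph{alternating} on an interval if, on this interval, the odd sites have colour $1$ and the even sites have colour $2$.
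\end{defn}

\begin{pro} \label{pro:double}
Let $r$ be the double of $U$. Then $F_r$ preserves the set of configurations that are alternating everywhere, and it acts on their labels as $F_U$. In particular, $T_r(L) \geq T_U(L)$. If $U^2 = \id$ and $U$ commutes with $\fl$, then $r$ is reflection-symmetric.
\end{pro}

\begin{proof}
In both layers, $r$ only meets pairs with colours $(1,2)$. It exchanges these colours and applies $U$ to the labels. If $U^2 = \id$, then $r$ does the same to pairs with colours $(2,1)$, which gives the last assertion.
\end{proof}

The configurations in Proposition~\ref{pro:double} form an exponentially small fraction of the phase space. In a typical configuration, an alternating interval is destroyed after a short time. We now show that it nevertheless constrains the orbit length. Define the \emph{drift} of a configuration $x$ as
\[
 \delta(x) = |\{\text{odd sites of colour } 1\}| - |\{\text{even sites of colour } 1\}| .
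\]
Below, we regard configurations as $L$-periodic words indexed by $\Z$, and we let $F_U$ and $F_r$ act on all bi-infinite words.

\begin{pro} \label{pro:drift}
Let $r$ be the double of $U$, and let $x$ be a configuration with drift $\delta$ and orbit length $T$.
\begin{enumerate}
 \item If $\delta = 0$, then $T$ divides $n$.
 \item If $\delta \neq 0$ and $x$ is alternating on an interval, then the labels of $x$ on this interval extend to a word $y \in Y^{\Z}$ with $F_U^{T\delta}(y) = y$.
\end{enumerate}
\end{pro}

\begin{proof}
If only one colour occurs, then $\delta = 0$ and $T = 1$. So assume that both occur.

A \emph{tiling} is a labelling of the edges of the grid $\Z^2$ by elements of $Y$ such that each unit square satisfies
\[
 U(\text{bottom},\text{right}) = (\text{left},\text{top}).
\]
Give horizontal edges colour $1$ and vertical edges colour $2$. By a \emph{path} we mean a map $\gamma: \Z \to \Z^2$ with steps $(1,0)$ and $(0,1)$ such that the coordinates of $\gamma(i)$ have sum $i$. Given a tiling, each path \emph{reads} a word, whose $i$-th letter consists of the label and the colour of the edge from $\gamma(i-1)$ to $\gamma(i)$.

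The word $x$ determines a labelled path $\gamma$ with $\gamma(0) = (0,0)$. This labelling extends uniquely to a tiling. Indeed, each edge strictly above $\gamma$ is the left or top edge of exactly one square above $\gamma$. As both colours recur periodically, only finitely many squares above $\gamma$ lie to the south-east of a given one. So these squares are filled recursively using $U$. The squares below $\gamma$ are filled in the same way using $U^{-1}$. We fix this tiling.

Applying $r$ at the sites $i,i+1$ to the word read by a path has a simple effect. If the two colours agree, nothing happens. Otherwise, the new word is read by the path obtained by moving the $i$-th vertex across a unit square. This vertex moves by $v = (-1,1)$ if the colours are $(1,2)$, and by $-v$ if they are $(2,1)$. Hence $F_r^k(x)$ is read by a path $\gamma_k$ in the same tiling.

Each application of $F_r$ moves the colours at odd sites two places to the right, and those at even sites two places to the left. After $n$ steps the colour sequence recurs, so $\gamma_n$ is a translate of $\gamma$. During these steps, $r$ is applied $n$ times at the sites $0,1$. The left colours in these applications are the $n$ colours initially at the odd sites of $\Z/L$, and the right colours are those initially at the even sites. Summing the displacements of the vertex with index $0$, we get $\gamma_n = \gamma + \delta v$. Therefore
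\[
 \gamma_{kn} = \gamma + k\delta v \qquad (k \geq 0).
\]
This proves (1).

As $F_r^{Tn}(x) = x$, the paths $\gamma$ and $\gamma + T\delta v$ read the same word. By uniqueness, the tiling is invariant under translation by $T\delta v$. Extend the given alternating part of $\gamma$ to a path $\zeta$ that is alternating everywhere, and let $y$ be the sequence of labels along $\zeta$. Applying $F_r$ moves $\zeta$ to $\zeta + v$ and, as in Proposition~\ref{pro:double}, acts on the labels as $F_U$. So $F_U^k(y)$ is the sequence of labels along $\zeta + kv$ for all $k \in \Z$. Taking $k = T\delta$ proves (2).
\end{proof}

\section{Disproof of the orbit conjecture} \label{sec:main}

\subsection{Exponentially long orbits}

We build a gate that runs through the reflected Gray code. Let
\[
 Y = \{\sharp,\ H,\ K,\ 0,\ 1,\ \ast,\ \bar 0,\ \bar 1,\ \bar\ast\}.
\]
We think of $\sharp$ as a wall and of $H,K$ as the two states of a head. The head moves on a tape whose letters are barred while they are to its left. Let $U$ perform the exchanges
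\begin{align*}
 (\sharp,H) &\leftrightarrow (\sharp,K), & (H,0) &\leftrightarrow (\bar 0,H), & (H,\ast) &\leftrightarrow (\bar\ast,H),\\
 (K,0) &\leftrightarrow (K,1), & (H,1) &\leftrightarrow (\bar 1,K), & (K,\ast) &\leftrightarrow (\bar\ast,K),
\end{align*}
and their mirror images, and let it fix all other pairs. The $24$ pairs involved are distinct, so $U$ is an involution commuting with $\fl$. Walls neither move nor change. Hence the part of a word between two walls evolves independently of the rest.

\begin{lem} \label{lem:counter}
For each integer $q \geq 2$, there is a word $z_q$ of length at most $2\log_2 q + 3$ with the following property. If $y \in Y^{\Z}$ carries $z_q$ on an interval starting at an odd site, then the restrictions of the words $F_U^k(y)$ to this interval have least period $4q$ in $k$. For $q = 2^m$, one can take $z_q = \sharp H0^m\sharp$.
\end{lem}

\begin{proof}
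Write $q = 2^m + \sum_{i=1}^m e_i2^{m-i}$ with $e_i \in \{0,1\}$, and put
\[
 z_q = \sharp\,H\ast^{e_1}0\ast^{e_2}0\cdots\ast^{e_m}0\,\sharp .
\]
The tape contains $m$ bits, and the $j$-th bit is at tape position $p_j = j + e_1 + \dots + e_j$.

Each layer acts on the head together with one of its neighbours, and fixes all other letters of the interval. If the head moves, the next layer acts on the neighbour ahead of it. If it does not move, the next layer acts on the opposite neighbour. The evolution thus splits into \emph{rounds}. A round begins with a layer in which the left wall changes the state of the head. The head then makes an excursion and returns to the left wall in the state in which it left. So rounds in the states $K$ and $H$ alternate, beginning with $K$.

In state $K$, the head passes the stars, flips the first bit and returns. In state $H$, it passes zeros and stars, turns into $K$ on passing the first $1$, passes further stars, flips the next bit and retraces its steps. In both cases, a round that flips the $j$-th bit takes $2p_j$ layers.

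A round in state $H$ finds no bit to flip precisely if the bits are $0\cdots00$ or $0\cdots01$. In these cases, the head reaches the right wall and changes its state. It then forms the fixed pair $(\bar0,K)$ or $(\bar1,H)$ with its left neighbour, changes its state back and retraces its steps. Such a round takes $2p_m+4$ layers and leaves the tape unchanged.

Alternately flipping the first bit and the bit after the first $1$ is the standard rule for the reflected Gray code \cite[Section 7.2.1.1]{Knuth}. It leads from $0\cdots00$ through all $2^m$ bit strings to $0\cdots01$, flipping the $j$-th bit $2^{m-j}$ times. After one exceptional round, the code is traversed backwards. After a second exceptional round, the initial word recurs for the first time at the start of a round. It cannot occur at any other time at which the next layer is the first layer of $F_U$, since that layer would act on the pair $(\sharp,H)$ and so begin a round.

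One step of $F_U$ consists of two layers. The least period is therefore
\[
 2\sum_{j=1}^m 2^{m-j}p_j + 2(p_m+2) = 2\Bigl(2^{m+1} + \sum_{i=1}^m e_i2^{m-i+1}\Bigr) = 4q,
\]
where we used $\sum_{j=1}^m j2^{m-j} = 2^{m+1}-m-2$.
\end{proof}

We can now refute Conjecture~\ref{conj}.

\begin{thm} \label{thm:exponential}
There is a reflection-symmetric solution $(X,r)$ with $|X| = 18$ and the following properties.
\begin{enumerate}
 \item $T_r(L) \geq 2^L$ for all even $L \geq 4$.
 \item All but a proportion $O(L^{-1/2})$ of the configurations in $X^{\Z/L}$ lie on orbits of length at least $2^{L^{1/10}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r$ be the double of $U$. It is reflection-symmetric by Proposition~\ref{pro:double}. By Lemma~\ref{lem:counter}, the configuration $\sharp H0^{L-2}$ has orbit length $2^L$ under $F_U$. This proves (1).

For (2), let $x$ be uniformly distributed, with orbit length $T$ and drift $\delta$. Put $Q = \lfloor L^{1/9}\rfloor$, and let $\ell$ be the least even integer with $\ell \geq 2\log_2Q+3$. As $2\log_2 18 < 8.4$, we have $18^{\ell} = O(L^{14/15})$.

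Choose $\lfloor L/\ell\rfloor$ disjoint intervals of length $\ell$, each starting at an odd site. Fix $2 \leq q \leq Q$. Independently of the others, each interval begins with the alternately coloured word $z_q$ with probability at least $18^{-\ell}$. So the probability that one of $z_2,\dots,z_Q$ fails to occur in this way is at most
\[
 Q\exp\bigl(-18^{-\ell}\lfloor L/\ell\rfloor\bigr) = O(L^{-1/2}).
\]
Moreover, $\delta = 0$ has probability $2^{-L}\binom{L}{n} = O(L^{-1/2})$.

Outside these two events, Proposition~\ref{pro:drift} and Lemma~\ref{lem:counter} show that $4q$ divides $T\delta$ for all $2 \leq q \leq Q$. As $0 < |\delta| \leq n$, we get $T \geq \lcm(1,\dots,Q)/n$. By Chebyshev's estimate, $\log\lcm(1,\dots,Q)$ is at least a positive constant times $Q$. So $T \geq 2^{L^{1/10}}$ for large $L$.
\end{proof}

The error term in (2) is optimal for this solution, by Proposition~\ref{pro:drift}(1).

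\subsection{A counterexample on four letters}

To complete the classification, we need a counterexample of type $(2,2)$. The proof below adapts Voloch's method \cite{Voloch} for bounding multiplicative orders of points on curves over finite fields.

\begin{thm} \label{thm:four}
Let $r$ be the double of the gate $U(y,z) = (y+z,z)$ on $\F_2$. Then for all large $k$,
\[
 T_r(2\cdot3^k) \geq 2^{\lfloor k/2\rfloor^2}.
\]
In particular, $T_r$ is not bounded by a polynomial.
\end{thm}

\begin{proof}
Let $n = 3^k$. The map $F_U$ is $\F_2$-linear. Some vector has the minimal polynomial of $F_U$ as its annihilator, so $T_U(2n)$ is the order of $F_U$. Separating odd and even sites, we may write
\[
 F_U = \begin{pmatrix}1&0\\ S&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix},
\]
where $S$ is the cyclic shift on $\F_2^n$. This matrix has trace $S$ and determinant $1$. Hence, if $\zeta \in \overline{\F}_2$ has order $n$, then $F_U$ has an eigenvalue $\mu$ with $\mu+\mu^{-1} = \zeta$. By Proposition~\ref{pro:double}, it suffices to bound the order of $\mu$ from below.

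As $2$ is a primitive root modulo $3^k$, the element $\zeta$ has degree $2\cdot3^{k-1}$ over $\F_2$. Put $m = \lfloor k/2\rfloor$ and $J = \{1,7,\dots,6m-5\}$. Each $j \in J$ is congruent to a power of $2$ modulo $n$. So there are $\mu_j \in \langle\mu\rangle$ with $\mu_j+\mu_j^{-1} = \zeta^j$. We claim that for large $k$,
\begin{equation} \label{eq:independent}
 \prod_{j \in J}\mu_j^{e_j} \neq 1 \quad\text{whenever } 0 \neq e \in \Z^J \text{ and all } |e_j| < 2^m .
\end{equation}
The claim implies that the $2^{m^2}$ products with $0 \leq e_j < 2^m$ are distinct, which proves the theorem.

The Laurent polynomial
\[
 \prod_{\varepsilon \in \{\pm1\}^J}\Bigl(\prod_{j \in J}\xi_j^{\varepsilon_je_j}-1\Bigr)
\]
over $\F_2$ is invariant under each substitution $\xi_j \mapsto \xi_j^{-1}$. It is therefore a polynomial in the elements $\xi_j+\xi_j^{-1}$, of degree less than $4^m$ in each of them. Replacing $\xi_j+\xi_j^{-1}$ by $t^j$ gives a polynomial $f_e \in \F_2[t]$ of degree at most $3m^24^m$. For large $k$, this is less than $2\cdot3^{k-1}$. If \eqref{eq:independent} fails for $e$, then $f_e(\zeta) = 0$, and hence $f_e = 0$.

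To exclude this, choose elements $M_j$ algebraic over $\F_2(t)$ with $M_j+M_j^{-1} = t^j$. Then $Z_j = t^{-j}(M_j+1)$ satisfies $Z_j^2+Z_j = t^{-j}$. A nonempty sum of distinct elements $t^{-j}$ with $j \in J$ has a pole of odd order at $0$, so it is not of the form $h^2+h$ with $h \in \F_2(t)$. By Artin--Schreier theory, the $M_j$ generate an extension of $\F_2(t)$ with Galois group $(\Z/2)^J$. In particular, for each $j$ there is an automorphism that inverts $M_j$ and fixes the other $M_i$.

If $f_e = 0$, then $\prod_jM_j^{\varepsilon_je_j} = 1$ for some $\varepsilon$. Applying these automorphisms gives $M_j^{2e_j} = 1$ for all $j$. As $M_j$ is transcendental over $\F_2$, this forces $e = 0$. So \eqref{eq:independent} holds.
\end{proof}

\subsection{The classification}

\begin{thm} \label{thm:classification}
For a partition $\kappa$ of a positive integer, the following are equivalent.
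\begin{enumerate}
 \item Conjecture~\ref{conj} holds for every solution of type $\kappa$.
 \item Every solution of type $\kappa$ satisfies $T_r(L) = O(L^2)$.
 \item The partition $\kappa$ is a hook.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:hook} shows that (3) implies (2), and (2) clearly implies (1).

Suppose that $\kappa$ is not a hook. Take disjoint sets $A_1,\dots,A_s$ whose sizes are the parts of $\kappa$, with $|A_1|,|A_2| \geq 2$. Identify two-element subsets of $A_1$ and $A_2$ with the two colour classes of the solution in Theorem~\ref{thm:four}. Extend its bijection $\theta$ to $A_1 \times A_2$ by using the flip on all remaining pairs. Lemma~\ref{lem:twoblock} then gives a solution on $A_1 \cup A_2$.

A disjoint union of two solutions is a solution if $r$ is taken to be the flip on mixed pairs. In this way, we adjoin the sets $A_3,\dots,A_s$, each equipped with the identity map. The frozen pairs of the resulting solution are exactly those in the sets $A_i^2$, so it has type $\kappa$. It contains the solution of Theorem~\ref{thm:four} and therefore violates Conjecture~\ref{conj}.
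\end{proof}

\begin{cor}
Conjecture~\ref{conj} holds for all solutions on $N$ letters if and only if $N \leq 3$.
\end{cor}

\begin{proof}
All partitions of $N$ are hooks precisely if $N \leq 3$.
\end{proof}

We close by noting that no finer criterion can be read off from the symmetric group representations. If $\theta$ is replaced by the flip in the proof of Theorem~\ref{thm:classification}, then each translation merely rotates the subword formed by the letters from one of the sets $A_i$. Lemma~\ref{lem:floquet} then gives $T_r(L) \leq L^{s+1}$. So every type that is not a hook contains solutions with polynomial growth as well as counterexamples. By Proposition~\ref{pro:double}, a criterion for individual solutions would have to take into account the periods of arbitrary block cellular automata, and we do not attempt to give one.

\end{document}
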